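\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Commutation, moments and random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hastings and O'Donnell, and de Gois, Hansenne and G\"uhne, studied
  the largest possible sum of squared expectations of observables
  that commute or anticommute according to a graph.  This commutation
  index lies between the independence number and the Lov\'asz number,
  which for a random graph on $m$ vertices have orders $\log m$ and
  $\sqrt m$.  We prove that, at every fixed edge density, the
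  commutation index of a random graph is asymptotic to its
  independence number.  The same holds for $m$ random Pauli strings on
  $n\gg\log^3m$ qubits.

  The proof treats small and large expectations separately.  For the
  small ones we bound moments by weighted Motzkin paths, and pass from
  moments to norms by exposing one vertex at a time.  For the large
  ones we prove a structure theorem that holds for all graphs.
\end{abstract}

\maketitle

\section{Introduction}

We want to know how many observables can have large expectations in
one quantum state, when their commutation relations are chosen at
random.  A set of commuting observables always has a common
eigenvector.  We show that, to first order, no state does better than
such an eigenvector.

We begin with the definitions.  Let $G$ be a graph on
$[m]=\{1,\dots,m\}$.  Put $\eps_{ij}=-1$ if $ij$ is an edge, and
$\eps_{ij}=1$ otherwise, in particular when $i=j$.  A
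\emph{realisation} of $G$ is a family of self-adjoint unitary
operators $P_1,\dots,P_m$ with $P_iP_j=\eps_{ij}P_jP_i$.  For example,
any list of \emph{Pauli strings}, that is, of tensor products of Pauli
and identity matrices, realises some graph.  Writing
$H(a)=\sum_ia_iP_i$, the \emph{commutation index} of $G$ is
\begin{equation}\label{eq:beta}
  \beta(G)=\max_{\|\psi\|=1}\sum_{i=1}^m\langle\psi,P_i\psi\rangle^2
  =\max_{a\in\mathbb{R}^m,\ \|a\|_2=1}\|H(a)\|^2 .
\end{equation}
It does not depend on the realisation~\cite{XSW}.  It is also called
the beta number of $G$; the name we use comes from~\cite{ACKK}, where
the sum is divided by $m$.  The basic estimate compares it with the
independence number $\alpha$ and the Lov\'asz number $\vartheta$:

\begin{theo}[Hastings, O'Donnell~\cite{HO}; de Gois, Hansenne,
  G\"uhne~\cite{GHG}]\label{th:sandwich}
  Every graph satisfies $\alpha(G)\leq\beta(G)\leq\vartheta(G)$.
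\end{theo}

Whether $\beta=\alpha$ for all graphs was asked in~\cite{HO} and
conjectured in~\cite{GHG}.  Xu, Schwonnek and Winter~\cite{XSW} found
counterexamples, and showed that $\beta$ is multiplicative under
lexicographic products, so that $\beta/\alpha$ can grow like a power
of $m$.  These examples were recently used to refute a conjecture in
shadow tomography~\cite{SLH}.  Classes of graphs for which equality
does hold are studied in~\cite{XWY}.

This leaves the question of what happens for a typical graph.  Let
$G(m,p)$ be the random graph with edge probability $p$.  We say that
an event holds \emph{with high probability} if its probability tends
to $1$ as $m\to\infty$.  For fixed $0<p<1$ it is
classical~\cite{GM,BE} that, with high probability,
\begin{equation}\label{eq:alpha}
  \alpha(G(m,p))=(1+o(1))\,\alpha_0,\qquad\text{where}\quad
  \alpha_0=\frac{2\ln m}{\ln(1/(1-p))}.
\end{equation}
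By contrast, $\vartheta(G(m,p))$ has order $\sqrt m$, see~\cite{Ju}
and the recent sharp estimates in~\cite{PX}.  We have not found a
better upper bound for $\beta(G(m,p))$ in the literature.  Our main
result closes the gap, including the constant:

\begin{theo}\label{th:main}
  For fixed $0<p<1$, with high probability
  \[
    \beta(G(m,p))=(1+o(1))\,\alpha(G(m,p))
    =\frac{(2+o(1))\ln m}{\ln(1/(1-p))}.
  \]
\end{theo}

Thus the conjecture $\beta=\alpha$ is asymptotically true for almost
all graphs, although almost all graphs contain any given
counterexample as an induced subgraph.

A realisation of $G(m,1/2)$ typically needs about $m/2$ qubits.  With
fewer qubits, the commutation relations of random Pauli strings are no
longer independent.  Nevertheless we have:

\begin{theo}\label{th:Pauli}
  Let $P_1,\dots,P_m$ be independent uniformly random Pauli strings on
  $n$ qubits, where $m\to\infty$ and $n/(\ln m)^3\to\infty$.  With
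  high probability,
  \[
    \max_{\|\psi\|=1}\sum_{i=1}^m\langle\psi,P_i\psi\rangle^2
    =(2+o(1))\log_2m.
  \]
\end{theo}

Sums of random Pauli strings with a single coefficient vector are
studied in~\cite{CDBBT,Tr}, whereas in~\eqref{eq:beta} the
coefficients may depend on the strings.  The chaining argument of
Liu~\cite{Liu} allows this, but loses a power of $n$.

Theorem~\ref{th:Pauli} has a consequence for tomography.  Chen, Gong
and Ye~\cite{CGY} proved that estimating $m$ Pauli expectations to
accuracy $\epsilon$ without quantum memory requires
$\Omega(m/(\epsilon^2\beta))$ copies of the state.  For random
strings as above, $\Omega(m/(\epsilon^2\log m))$ copies are therefore
necessary.

Section~\ref{sec:moments} fixes the notation and bounds certain
moments of $H(a)$ by weighted Motzkin paths.  In
Section~\ref{sec:decomposition} we decompose $H(a)$ into a part whose
norm is governed by these moments and a remainder with few terms.
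Section~\ref{sec:small} uses this to show that only $O(\log m)$
coefficients of $a$ matter, and Section~\ref{sec:large} determines
their contribution.  The changes needed for Theorem~\ref{th:Pauli} are
given in the appendix.

\section{Signs, moments and Motzkin paths}\label{sec:moments}

\subsection{The algebra of a graph}

We work in the algebra defined by the relations of $G$,
see~\cite{HO}.  It has a basis of $2^m$ ordered products of distinct
generators.  The coefficient of $1$ is a trace $\tau$, namely the
normalised trace of the regular representation, which is faithful and
has dimension $2^m$.  Norms are taken in this representation.  The
generators indexed by $S\subseteq[m]$ generate the algebra of the
induced subgraph $G[S]$.  For $\sigma\in\{\pm1\}^m$, the substitution
$P_i\mapsto\sigma_iP_i$ is an automorphism, which we write as
$X\mapsto X^\sigma$.  In particular, $H(a)$ has symmetric spectrum for
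real $a$.

\begin{lem}\label{lem:basic}
  Let $a$ be real and $|b_i|\leq|a_i|$ for all $i$.  Then
  $\|H(b)\|\leq\|H(a)\|$ if $b$ is real, and $\|H(b)\|\leq2\|H(a)\|$
  if $b$ is complex.  Moreover, if the vertices of $G$ can be
  partitioned into $t$ cliques, then $\beta(G)\leq t$.
\end{lem}
\begin{proof}
  For real $b$, the operator $H(b)$ is a convex combination of the
  $H(a)^\sigma$.  For complex $b$ we separate real and imaginary
  parts.  If $a$ is supported on a clique, then $H(a)^2=\|a\|_2^2$, so
  the last claim follows from the triangle and Cauchy--Schwarz
  inequalities.
\end{proof}

From now on $p$ is fixed and $m$ is large.  Statements made with high
probability refer to $G=G(m,p)$, and all others hold for every graph.
We write
\[
  q=1-2p,\qquad \kappa=|q|,\qquad L=\ln m,\qquad
  \beta=\beta(G),\qquad B=\sqrt{L+\beta},
\]
and we fix $0<\gamma<1$ with $e^{4\gamma}\kappa<1$.  The letter $C$
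stands for constants that depend only on $p$ and may change from line
to line.

\begin{defi}
  For an integer $1\leq s\leq m$, let $\F_s$ be the set of vectors $a$
  with $\|a\|_2\leq1$ and $0\leq a_i\leq s^{-1/2}$ for all $i$, and
  let
  \[
    w(s)=\max_{|S|=s}\frac1{\sqrt s}\Big\|\sum_{i\in S}P_i\Big\|.
  \]
  Let $\sigma_1,\dots,\sigma_m$ be independent random signs of mean
  $q$.  For $k\geq1$ we put
  \[
    \mu_k(a)=\big\|\E_\sigma\,(H(a)^\sigma)^{2k}\big\|^{1/2k},
    \qquad
    \bar\mu_k(a)=\max_{0\leq b\leq a}\mu_k(b),
  \]
  where vectors are compared entry by entry.
\end{defi}

The signs $\sigma_i$ imitate conjugation by a generator whose edges
have not yet been exposed.  When $p=1/2$ we simply have
$\mu_k(a)^{2k}=\tau(H(a)^{2k})$.

\subsection{Weighted paths}

Moments of a tridiagonal operator are sums over weighted Motzkin
paths~\cite{Fl}.  We apply this to a Fock space with commutation
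signs, as used by Speicher~\cite{Sp} and Biane~\cite{Bi}.  Our
estimate of the weights adapts the twisted boson method of Basu,
Kothari and Midha~\cite{BKM} from Gaussian coefficients to biased
signs; see also~\cite{BKNPW}.  For $S\subseteq[m]$, let $D(S)$ be the
operator norm of the matrix $(\eps_{ij}-q)_{i,j\in S}$.

\begin{lem}\label{lem:paths}
  Let $|S|=s$, and let $a\in\F_s$ be supported in $S$.  Then
  \[
    \mu_k(a)\leq\kappa\|H(a)\|+\frac{2k}{\sqrt s}
    +2\sqrt{\frac{1+kD(S)/s}{1-\kappa}}.
  \]
\end{lem}
\begin{proof}
  The functions $\chi_T=\prod_{i\in T}\big((\sigma_i-q)/\sqrt{1-q^2}\big)$
  form an orthonormal basis of $L^2(\sigma)$.  We call $|T|$ the
  height of $\chi_T$.  Let $\partial_i$ send $\chi_T$ to
  $\chi_{T\setminus\{i\}}$ if $i\in T$, and to $0$ otherwise.
  Multiplication by $\sigma_i$ is then
  $q+\sqrt{1-q^2}(\partial_i+\partial_i^*)-2q\partial_i^*\partial_i$.
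  Put $A_i=a_i\partial_i\otimes P_i$ and $A=\sum_iA_i$.  On
  vector-valued functions of $\sigma$, multiplication by $H(a)^\sigma$
  is
  \[
    \sqrt{1-q^2}\,(A+A^*)
    +\Big(q\cdot1\otimes H(a)-2q\sum_ia_i\partial_i^*\partial_i\otimes P_i\Big).
  \]
  Here $A^*$ raises the height by one and $A$ lowers it by one.  The
  bracket preserves the height, and has norm at most
  $\kappa\|H(a)\|+2h/\sqrt s$ at height $h$.

  For $i\neq j$ we have $A_iA_j^*=\eps_{ij}A_j^*A_i$, and
  $A_iA_i^*\leq a_i^2$.  Hence
  \[
    AA^*\leq1+\sum_{i,j\in S}\eps_{ij}A_j^*A_i
    \leq1+\kappa A^*A+D(S)\sum_iA_i^*A_i .
  \]
  Let $\lambda_h$ be the norm of $A^*A$ at height $h$, which is also
  the norm of $AA^*$ at height $h-1$.  The inequality gives
  $\lambda_{h+1}\leq1+\kappa\lambda_h+hD(S)/s$.  Since $\lambda_0=0$,
  \begin{equation}\label{eq:weights}
    \lambda_h\leq(1+\kappa+\dots+\kappa^{h-1})\,(1+hD(S)/s).
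  \end{equation}

  Now $\E_\sigma(H(a)^\sigma)^{2k}$ is the block at height $0$ of the
  $2k$-th power of our operator.  It is a sum of products of blocks,
  one product for each Motzkin path of length $2k$.  Such a path stays
  at heights at most $k$.  So the norm of the sum is at most the
  $2k$-th power of the sum of our bounds for an up, a level and a down
  step at these heights.
\end{proof}

\begin{rem}
  The first factor in~\eqref{eq:weights} is the recurrence coefficient
  of the continuous $\kappa$-Hermite polynomials, whose moments count
  crossings in matchings~\cite{ISV}.  The second factor is the price
  for giving each crossing its actual sign instead of the mean sign.
\end{rem}

\begin{lem}\label{lem:spectral}
  With high probability, $D(S)\leq10\sqrt{|S|L}$ for all
  $S\subseteq[m]$.
\end{lem}
\begin{proof}
  Let $|S|=s\geq1$.  On a unit vector $x$, the quadratic form of the
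  matrix equals $1-q+Z$ with $Z=2\sum_{i<j}(\eps_{ij}-q)x_ix_j$.
  Hoeffding's inequality gives $\Pr(|Z|>4\sqrt{sL})\leq2m^{-4s}$.  The
  norm is at most twice the largest absolute value of the form on a
  $1/4$-net of the sphere, and there is such a net with at most $9^s$
  points.  The claim therefore fails with probability at most
  $2\sum_{s\geq1}(9m^{-3})^s$.
\end{proof}

\section{A decomposition by vertex exposure}\label{sec:decomposition}

A sum of $d$ generators acts in dimension $2^d$, so the usual trace
method needs moments of order $d$.  This is far outside the useful
range of Lemma~\ref{lem:paths}.  We shall make do with much lower
moments by adding the generators one at a time.  A new generator
raises the top of the spectrum only to second order, unless it maps
some vectors of high energy to vectors of high energy.  The generators
that do so are rare, and we set them aside.

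\subsection{Adding one generator}

As in the method of Ahlswede and Winter~\cite{AW}, we follow the trace
of an exponential with the help of the Golden--Thompson inequality
$\tr e^{U+V}\leq\tr(e^Ue^V)$.

\begin{lem}\label{lem:step}
  Let $X$ and $P$ be Hermitian matrices with $P^2=1$, and let $\tr$ be
  the normalised trace.  Let $\theta,g,R>0$ and $0\leq t\leq1$.  Let
  $\Pi$ be the spectral projection of $X$ for $(R,\infty)$, and put
  \begin{equation}\label{eq:Y}
    Y=\frac{\tr(e^{\theta X}\Pi P\Pi P)}{\tr e^{\theta X}}\geq0.
  \end{equation}
  Then
  \[
    \tr e^{\theta(X+tP)}\leq
    e^{\theta t^2/g}\big(1+e^\theta\sqrt Y\big)\tr e^{\theta X}
    +e^{\theta(R+g+1)}.
  \]
\end{lem}
\begin{proof}
  Put $\Pi'=1-\Pi$ and $Q=\Pi P\Pi$.  By the inequality of arithmetic
  and geometric means,
  $t(\Pi P\Pi'+\Pi'P\Pi)\leq(t^2/g)\Pi+g\Pi'$.  Therefore
  \[
    X+tP\leq\Pi\big(X+t^2/g+tQ\big)\Pi+(R+g+1)\Pi'.
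  \]
  The trace of the exponential is monotone, and the right-hand side is
  block diagonal.  The second block contributes at most
  $e^{\theta(R+g+1)}$.  By the Golden--Thompson inequality on the
  range of $\Pi$, the first contributes at most
  $e^{\theta t^2/g}\tr(\Pi e^{\theta X}e^{\theta tQ})$.  As
  $\|Q\|\leq1$, we have $e^{\theta tQ}\leq1+e^\theta|Q|$.  Finally
  $\tr(e^{\theta X}|Q|)\leq\sqrt Y\,\tr e^{\theta X}$ by the
  Cauchy--Schwarz inequality.
\end{proof}

\subsection{Accepted and rejected vertices}

\begin{prop}\label{prop:exposure}
  With high probability the following holds for all integers $s$, $k$
  and $d$ with $1\leq s\leq m$ and $L/\gamma\leq k\leq m$.  If
  $a\in\F_s$ has at most $d$ nonzero entries, then
  \begin{equation}\label{eq:exposure}
    \|H(a)\|\leq e^{3\gamma}\bar\mu_k(a)
    +C\Big(1+\frac d{k\sqrt s}+\sqrt{\frac{\beta L}k}\Big).
  \end{equation}
\end{prop}
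\begin{proof}
  Fix $s$, $k$ and an integer $1\leq R\leq m^2$.  Put
  $\theta=\gamma k\geq L$ and $g=\sqrt s$.  Fix also distinct vertices
  $v_1,v_2,\dots$ and numbers
  $t_1,t_2,\ldots\in\{1/m,2/m,\dots,1\}$.

  Starting from $X_0=0$, we define $X_j$ as follows.  Let $\Pi_j$ and
  $Y_j$ be as in Lemma~\ref{lem:step}, for $X=X_{j-1}$ and
  $P=P_{v_j}$, and put $\pi_j=\|\E_\sigma\Pi_j^\sigma\|$.
  \begin{itemize}
  \item If $Y_j\leq e^\theta\pi_j$, we \emph{accept} $v_j$ and put
    $X_j=X_{j-1}+t_jP_{v_j}$.
  \item Otherwise we \emph{reject} $v_j$ and put $X_j=X_{j-1}$.
  \end{itemize}

  Condition on the graph induced by $v_1,\dots,v_{j-1}$, which
  determines $X_{j-1}$, $\Pi_j$ and $\pi_j$.  Then
  $P_{v_j}\Pi_jP_{v_j}$ is distributed as $\Pi_j^\sigma$, so the
  conditional expectation of $Y_j$ is at most $\pi_j$.  By Markov's
  inequality, $v_j$ is rejected with conditional probability at most
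  $e^{-\theta}$.  Put $c=10L/\theta$.  The probability of more than
  $cj$ rejections in the first $j$ steps is then at most
  $2^jm^{-10j}$.  There are at most $m^4$ triples $(s,k,R)$, and at
  most $m^{2j}$ choices for the first $j$ vertices and coefficients.
  Since $\sum_{j\geq1}m^4(2m^{-8})^j\to0$, with high probability
  \begin{equation}\label{eq:few}
    \text{at most $cj$ of the first $j$ vertices are rejected,}
  \end{equation}
  for all $j$ and all these choices simultaneously.  We assume this
  from now on.

  Given $a$, round the entries of $ga$ down to multiples of $1/m$.
  This changes $gH(a)$ by at most $1$ in norm.  List the nonzero
  rounded entries as $t_1\geq t_2\geq\cdots$, so that
  $\sum_jt_j^2\leq g^2$.  We run the procedure on the corresponding
  vertices with $R=\lfloor e^{3\gamma}g\bar\mu_k(a)\rfloor+1$.  This
  is allowed, because $g\bar\mu_k(a)\leq g\|a\|_1\leq m$.

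  Since the $t_j$ are nonincreasing, summation by parts
  in~\eqref{eq:few} shows that the sum of $t_j^2$ over the rejected
  vertices is at most $cg^2$.  By~\eqref{eq:beta}, the sum of the
  rejected terms has norm at most $g\sqrt{c\beta}$.

  We turn to the accepted terms.  Each $X_{j-1}$ equals $gH(b)$ for
  some $0\leq b\leq a$, and $\Pi_j\leq(X_{j-1}/R)^{2k}$.  Hence
  \begin{equation}\label{eq:pi}
    \pi_j\leq\big(g\bar\mu_k(a)/R\big)^{2k}\leq e^{-6\theta}.
  \end{equation}
  If $v_j$ is accepted, then
  $e^\theta\sqrt{Y_j}\leq e^{-3\theta/2}\leq1/m$.  Let $X$ be the sum
  of all accepted terms.  Applying Lemma~\ref{lem:step} at most $m$
  times, we find
  \[
    \tau(e^{\theta X})
    \leq e^{\theta g}\Big(1+\frac1m\Big)^m\big(1+me^{\theta(R+g+1)}\big)
    \leq e(m+1)\,e^{\theta(R+2g+1)}.
  \]
  As $X$ involves at most $d$ generators and has symmetric spectrum,
  $e^{\theta\|X\|}\leq2^d\tau(e^{\theta X})$.  Thus
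  $\|X\|\leq R+2g+3+d/\theta$.  We add the rejected terms and the
  rounding error, and divide by $g$.
\end{proof}

\section{Bounding the small coefficients}\label{sec:small}

We use Proposition~\ref{prop:exposure} twice.  Together with the path
estimate, it bounds sums with equal coefficients.  These bounds give
access to higher moments of arbitrary sums, to which we apply the
proposition again.

\subsection{Equal coefficients}

\begin{lem}\label{lem:flat}
  With high probability, for all $L\leq s\leq m$,
  \[
    w(s)\leq C\big(L^{1/6}+B\,(L/s)^{1/8}\big).
  \]
\end{lem}
\begin{proof}
  Let $a$ have $s$ entries equal to $s^{-1/2}$ and all others zero.
  Put $u=L/s$ and
  \[
    k=\big\lceil\gamma^{-1}Lu^{-1/4}+\sqrt s\,L^{-1/6}\big\rceil,
  \]
  so that $L/\gamma\leq k\leq m$.  We bound $\bar\mu_k(a)$ by
  Lemmas~\ref{lem:basic}, \ref{lem:paths} and~\ref{lem:spectral}, and
  insert the result in~\eqref{eq:exposure} with $d=s$:
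  \[
    (1-e^{3\gamma}\kappa)\|H(a)\|\leq
    C\Big(1+\frac k{\sqrt s}+\big(k\sqrt u\big)^{1/2}
    +\frac{\sqrt s}k+\sqrt{\frac{\beta L}k}\Big).
  \]
  The claim follows, since $k/\sqrt s\leq C(1+\sqrt L\,u^{1/4})$,
  $k\sqrt u\leq C(Lu^{1/4}+L^{1/3})$, $\sqrt s/k\leq L^{1/6}$ and
  $L/k\leq u^{1/4}$.
\end{proof}

\subsection{Unequal coefficients}

A general vector has up to about $L$ dyadic scales, which is too many
to treat one by one.  The next lemma lets us treat many of them at
once.

\begin{lem}\label{lem:Cauchy}
  Let $2\leq s\leq m$, $k=\lceil s^{3/4}\rceil$ and $a\in\F_s$.  Then
  \[
    \bar\mu_k(a)\leq e^\gamma\kappa\|H(a)\|
    +C\Big(w(k)+\sqrt{\frac\beta{\ln s}}\Big).
  \]
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:basic} it suffices to bound $\mu_k(a)$.  Fix
  $M\geq12$ with $2/M^2\leq\gamma$, and put $\eta=48/\ln s$.  For
  $z\in\mathbb{C}^m$ we expand
  \[
    \big(qH(a)+H(z)\big)^{2k}=\sum_lc_lz^l,
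  \]
  where $l$ runs over multi-indices with $\sum_il_i\leq2k$, and the
  $c_l$ are operators.  We substitute $z_i=(\sigma_i-q)a_i$ and take
  expectations.  The terms with some $l_i=1$ vanish, so that
  \begin{equation}\label{eq:expansion}
    \mu_k(a)^{2k}\leq\sum_{l\,:\ l_i\neq1\text{ for all }i}
    \|c_l\|\prod_i(2a_i)^{l_i}.
  \end{equation}

  For such an $l$, put $r_i=M\sqrt{l_i/k}$, and let $u(l)$ be the sum
  of those $l_i$ that are at least $3$.  At most $k$ of the $l_i$ are
  equal to $2$, whence
  $\|H(r)\|\leq M\big(\sqrt2\,w(k)+\sqrt{\beta u(l)/k}\big)$.  Let
  \[
    \Lambda=\kappa\|H(a)\|+2M\big(\sqrt2\,w(k)+\sqrt{\beta\eta}\big).
  \]
  Cauchy's estimate on the torus $|z_i|=r_i$, Lemma~\ref{lem:basic}
  and $\sqrt x\leq1+x$ give
  \[
    \|c_l\|\,r^l\leq\big(\kappa\|H(a)\|+2\|H(r)\|\big)^{2k}
    \leq\Lambda^{2k}\Big(1+\frac{u(l)}{\eta k}\Big)^{2k}
    \leq\Lambda^{2k}s^{u(l)/24}.
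  \]
  With $y_i=2a_i\sqrt k/M$, the sum in~\eqref{eq:expansion} is
  therefore at most
  \[
    \Lambda^{2k}\prod_i\Big(1+\frac{y_i^2}2
    +\sum_{j\geq3}\big(s^{1/24}y_i\big)^j\Big).
  \]
  Since $k\leq2s^{3/4}$, we have $s^{1/8}y_i\leq1/4$, so the inner sum
  is at most $y_i^2/3$.  The product is then at most
  $\exp(\sum_iy_i^2)\leq e^{4k/M^2}$, and
  $\mu_k(a)\leq e^\gamma\Lambda$.
\end{proof}

\begin{prop}\label{prop:small}
  For every fixed $K\geq1$, the following holds with high probability.
  Let $a\geq0$ be a unit vector, and let $a'$ be obtained by replacing
  its $\lceil KL\rceil$ largest entries by zero.  Then
  $\|H(a')\|\leq CBK^{-1/8}$, where $C$ does not depend on $K$.
\end{prop}
\begin{proof}
  Put $s_0=\lceil KL\rceil$.  Let $s_{j+1}=2s_j$ if $s_j<L^2$, and
  $s_{j+1}=\lceil s_j^{5/4}\rceil$ otherwise.  Rank the entries of $a$
  in decreasing order, and let $a^{(j)}$ consist of those with rank in
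  $(s_j,s_{j+1}]$.  Only the $O(\ln L)$ indices with $s_j<m$ occur,
  and for them $a^{(j)}\in\F_{s_j}$.

  If $s_j<L^2$, then $\|H(a^{(j)})\|\leq w(s_j)$ by
  Lemma~\ref{lem:basic}, and Lemma~\ref{lem:flat} applies.

  If $s=s_j\geq L^2$, we take $k=\lceil s^{3/4}\rceil$ and
  $d=s_{j+1}$ in~\eqref{eq:exposure}.  Then $d\leq2k\sqrt s$ and
  $L/k\leq s^{-1/4}$.  Lemmas~\ref{lem:Cauchy} and~\ref{lem:flat} give
  \[
    (1-e^{4\gamma}\kappa)\|H(a^{(j)})\|
    \leq C\Big(L^{1/6}+\frac B{\sqrt{\ln s_j}}\Big).
  \]

  In the first range $s_j$ grows geometrically, and in the second
  range $\ln s_j$ does.  Summing over $j$, we obtain
  \[
    \|H(a')\|\leq C\Big(L^{1/6}\ln L+BK^{-1/8}+\frac B{\sqrt{\ln L}}\Big).
  \]
  The first and the last term are $o(B)$, because $B\geq\sqrt L$.
\end{proof}

\section{Bounding the large coefficients}\label{sec:large}

It remains to bound $\beta(G[S])$ for sets of $O(L)$ vertices.  We
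need to do so up to an error $o(|S|)$, which is the setting of dense
graph limits~\cite{LS}.  We first show that, at this precision, the
commutation index of any graph is carried by a set of vertices with a
very simple pattern of edges.  We then count such sets in a random
graph.

\subsection{Arbitrary graphs}

\begin{defi}
  A set $V$ of vertices is an \emph{$(r,t)$-blow-up} if there are maps
  $c:V\to[r]$ and $f:[r]^2\to\{\pm1\}$ such that
  $\eps_{ij}=f(c(i),c(j))$ for all but at most $t$ pairs
  $(i,j)\in V^2$.
\end{defi}

Note that a subset of an $(r,t)$-blow-up is again one.

\begin{prop}\label{prop:structure}
  For every $\delta>0$ there is an $r$ with the following property.
  Every graph $G$, with $s$ vertices say, contains an
  $(r,\delta s^2)$-blow-up $V$ such that
  $\beta(G[V])\geq\beta(G)-\delta s$.
\end{prop}
\begin{proof}
  Suppose that for some $0<\delta<1$ and every $N$ there is a graph
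  $G_N$, with $s_N$ vertices, for which the claim fails with $r=N$.
  Realise $G_N$ on countably many copies of its regular
  representation, and let $\psi_N$ attain the first maximum
  in~\eqref{eq:beta}.  We shall pass to subsequences without changing
  the notation.

  \smallskip
  \emph{Choice of a basis.}  Put
  \[
    \mathcal{E}(X)=\frac1{s_N}\sum_iP_iXP_i,\qquad
    \rho=\sum_{j\geq0}2^{-j-1}\mathcal{E}^j(\psi_N\psi_N^*).
  \]
  Then $\rho$ is positive, of finite rank and of trace $1$, and
  $\psi_N\psi_N^*\leq2\rho$ and $\mathcal{E}(\rho)\leq2\rho$.  We
  identify the space with $\ell^2$ through an eigenbasis
  $e_1,e_2,\dots$ of $\rho$, with eigenvalues
  $\rho_1\geq\rho_2\geq\cdots$.  Thus $\rho_1\geq1/2$ and
  $\rho_l\leq1/l$.  If $\|\phi\|\leq1$ and $\phi$ is orthogonal to
  $e_1,\dots,e_d$, the two operator inequalities give
  \begin{equation}\label{eq:tight}
    |\langle\phi,\psi_N\rangle|^2\leq2\rho_{d+1},\qquad
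    \frac{\rho_l}{s_N}\sum_j|\langle\phi,P_je_l\rangle|^2\leq2\rho_{d+1}.
  \end{equation}

  We may assume that each $\rho_l$ and each coordinate of $\psi_N$
  converges.  Let $I$ be the initial segment of those $l$ for which
  $\lim_N\rho_l>0$.  As $d$ increases to $\sup I$, whether this is
  finite or not, $\lim_N\rho_{d+1}$ tends to $0$.
  By~\eqref{eq:tight}, the vectors $\psi_N$ converge in norm to a unit
  vector $\psi\in\ell^2(I)$.

  \smallskip
  \emph{The limit.}  Let $\mathcal{K}$ be the set of self-adjoint
  contractions of $\ell^2(I)$.  It is compact and metrisable in the
  weak operator topology.  Let $T_i\in\mathcal{K}$ be the compression
  of $P_i$, and let $\Gamma_N$ be the law of $(T_i,T_j,\eps_{ij})$ for
  independent uniform vertices $i,j$ of $G_N$.  We may assume that
  $\Gamma_N$ converges weakly to a measure $\Gamma$.  Its marginal on
  $\mathcal{K}^2$ has the form $\nu\otimes\nu$, and
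  \[
    \frac{\beta(G_N)}{s_N}\longrightarrow
    \beta_\infty:=\int\langle\psi,T\psi\rangle^2\,d\nu(T).
  \]

  Let $l,l',d\in I$.  We take the $(l,l')$ entry of
  $P_iP_j-\eps_{ij}P_jP_i=0$, and bound the contribution of the basis
  vectors beyond $e_d$ by~\eqref{eq:tight}.  This gives
  \[
    \int\Big|\sum_{u\leq d}
    \big(T_{lu}T'_{ul'}-\eps\,T'_{lu}T_{ul'}\big)\Big|^2
    d\Gamma_N(T,T',\eps)\leq\frac{8\rho_{d+1}}{\rho_{l'}}.
  \]
  We let $N\to\infty$, and then let $d$ increase to $\sup I$.  By
  dominated convergence,
  \begin{equation}\label{eq:limit}
    TT'=\eps\,T'T\qquad\text{for $\Gamma$-almost all $(T,T',\eps)$.}
  \end{equation}

  Let $\Sigma$ be the support of $\nu$.  The condition $TT'=\pm T'T$
  is closed in each variable separately, so it holds on all of
  $\Sigma^2$.  Consequently, for $T\in\Sigma$ the square $T^2$
  commutes with every element of $\Sigma$.  Let $\Pi_T$ be the
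  projection onto the closure of the range of $T$, which is a spectral
  projection of $T^2$.  The projections $\Pi_T$ with $T\in\Sigma$ thus
  commute with $\Sigma$ and with each other.

  \smallskip
  \emph{Choice of a joint eigenspace.}  Fix $\eta>0$ with
  $6\sqrt\eta<\delta$.  The map $T\mapsto\Pi_T\psi$ is Borel and takes
  values in a separable space.  We can therefore find disjoint Borel
  sets $\Sigma_1,\dots,\Sigma_J\subseteq\Sigma$ of total measure at
  least $1-\eta$, and projections $\Pi_1,\dots,\Pi_J$ among the
  $\Pi_T$ with $T\in\Sigma$, such that
  \[
    \|\Pi_T\psi-\Pi_t\psi\|\leq\eta\qquad\text{for all }T\in\Sigma_t .
  \]
  For $\omega\subseteq[J]$ put
  $E_\omega=\prod_{t\in\omega}\Pi_t\prod_{t\notin\omega}(1-\Pi_t)$.
  The numbers $p_\omega=\|E_\omega\psi\|^2$ add up to $1$.  When
  $p_\omega>0$, let $\psi_\omega=E_\omega\psi/\sqrt{p_\omega}$, let
  $U_\omega=\bigcup_{t\in\omega}\Sigma_t$, and let
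  \[
    x_\omega=\int_{U_\omega}\langle\psi_\omega,T\psi_\omega\rangle^2\,d\nu(T),
    \qquad
    y_\omega=(\nu\otimes\nu)\{(T,T')\in U_\omega^2:TT'=0\}.
  \]

  For $T\in\Sigma_t$ we have $T=T\Pi_T$, so
  $\langle\psi,T\psi\rangle$ is within $\eta$ of
  \[
    \langle\psi,T\Pi_t\psi\rangle
    =\sum_{\omega\ni t}p_\omega\langle\psi_\omega,T\psi_\omega\rangle .
  \]
  Squaring, using convexity and integrating, we find
  $\sum_\omega p_\omega x_\omega\geq\beta_\infty-3\eta$.

  Next, if $T\in\Sigma_t$ and $T'\in\Sigma_{t'}$ satisfy $TT'=0$, then
  $\Pi_T\Pi_{T'}=0$.  Hence
  $\sum_{\omega\ni t,t'}p_\omega=\langle\Pi_t\psi,\Pi_{t'}\psi\rangle\leq2\eta$,
  and so $\sum_\omega p_\omega y_\omega\leq2\eta$.

  It follows that
  $x_\omega-y_\omega/\sqrt\eta\geq\beta_\infty-5\sqrt\eta$ for some
  $\omega$.  Since $x_\omega\leq1$, this $\omega$ has
  $x_\omega>\beta_\infty-\delta$ and $y_\omega\leq6\sqrt\eta<\delta$.
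  Put $U=U_\omega$ and $\phi=\psi_\omega$.  Define $f(T,T')$ to be $1$
  if $TT'=T'T$ and $-1$ otherwise.  By~\eqref{eq:limit} we have
  $\eps=f(T,T')$ almost everywhere on $\{TT'\neq0\}$.  Thus
  \begin{equation}\label{eq:strict}
    \int_U\langle\phi,T\phi\rangle^2\,d\nu(T)>\beta_\infty-\delta,
    \qquad
    \Gamma\{T,T'\in U,\ \eps\neq f(T,T')\}<\delta .
  \end{equation}

  \smallskip
  \emph{Return to the graphs.}  The Borel sets with $\nu$-null
  boundary form an algebra that generates the Borel $\sigma$-algebra
  of $\mathcal{K}$.  By approximating $U$ and $f$ in measure, we may
  therefore assume that $\mathcal{K}$ is partitioned into finitely
  many such sets, say $r$ of them, that $U$ is a union of parts, that
  $f$ is constant on products of parts, and that~\eqref{eq:strict}
  still holds.  By weak convergence, both strict inequalities then
  hold for large $N$ with $\Gamma_N$, its marginal and
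  $\beta(G_N)/s_N$ in place of their limits.

  Let $V=\{i:T_i\in U\}$.  The second inequality says that $V$ is an
  $(r,\delta s_N^2)$-blow-up in $G_N$.  Since
  $\langle\phi,T_i\phi\rangle=\langle\phi,P_i\phi\rangle$, the first
  gives $\beta(G_N[V])>\beta(G_N)-\delta s_N$.  For $N\geq r$ this is
  a contradiction.
\end{proof}

\subsection{Random graphs}

\begin{prop}\label{prop:large}
  Fix $K\geq1$ and $\zeta>0$.  With high probability, every set $S$ of
  $s=\lceil KL\rceil$ vertices satisfies
  $\beta(G[S])\leq(1+2\zeta)\alpha_0$.
\end{prop}
\begin{proof}
  Let $h(\delta)=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$.  As $s$
  and $\alpha_0$ both have order $L$, we can fix $0<\delta<1/2$ such
  that, for large $m$,
  \[
    \delta s+1\leq\zeta\alpha_0,\qquad
    h(\delta)s^2\leq\zeta\alpha_0L/2 .
  \]
  Take $r$ from Proposition~\ref{prop:structure}.  Call a set of
  $v\leq s$ vertices \emph{bad} if it is an $(r,\delta s^2)$-blow-up
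  with more than $(1+\zeta)\alpha_0v/2$ non-edges.  This forces
  $v\geq\alpha_0$.

  On a given set of $v$ vertices, at most
  $r^v2^{r^2}e^{h(\delta)s^2}$ graphs make the set bad, since such a
  graph is determined by $c$, $f$ and the exceptional pairs.  Each of
  them has probability at most
  $(1-p)^{(1+\zeta)\alpha_0v/2}=m^{-(1+\zeta)v}$.  The expected number
  of bad sets is therefore at most
  \[
    2^{r^2}\sum_{v\geq\alpha_0}\big(rm^{-\zeta/2}\big)^v=o(1).
  \]

  Suppose that there is no bad set, and let $V\subseteq S$ be given by
  Proposition~\ref{prop:structure} for $G[S]$.  Every nonempty subset
  of $V$ contains a vertex with at most $(1+\zeta)\alpha_0$
  non-neighbours in that subset.  Greedy colouring of the complement
  thus partitions $V$ into at most $(1+\zeta)\alpha_0+1$ cliques.  By
  Lemma~\ref{lem:basic},
  \[
    \beta(G[S])\leq\beta(G[V])+\delta s
    \leq(1+\zeta)\alpha_0+1+\delta s\leq(1+2\zeta)\alpha_0.\qedhere
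  \]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We can now assemble the proof of Theorem~\ref{th:main}.  The lower
bound is Theorem~\ref{th:sandwich} together with~\eqref{eq:alpha}.
For the upper bound, fix $K\geq1$ and $\zeta>0$.  By
Lemma~\ref{lem:basic}, there is a unit vector $a\geq0$ with
$\|H(a)\|=\sqrt\beta$.  We apply Proposition~\ref{prop:large} to its
$\lceil KL\rceil$ largest entries and Proposition~\ref{prop:small} to
the others.  With high probability,
\[
  \sqrt\beta\leq\sqrt{(1+2\zeta)\alpha_0}
  +CK^{-1/8}\big(\sqrt L+\sqrt\beta\big).
\]
Both $C$ and $\alpha_0/L$ depend only on $p$.  Since $K$ is
arbitrarily large and $\zeta$ is arbitrarily small, we obtain
$\beta\leq(1+o(1))\alpha_0$ with high probability.

\appendix

\section{Random Pauli strings}

Here we prove Theorem~\ref{th:Pauli}.  We write
$\hat P_1,\dots,\hat P_m$ for the strings and $G$ for the graph they
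realise, and we keep $P_i$ for the generators of the algebra of $G$.
We take $p=1/2$, so that $q=\kappa=0$ and $\alpha_0=2\log_2m$.

The strings correspond to independent uniform vectors in
$\mathbb{F}_2^{2n}$, and two strings anticommute when the symplectic
product of their vectors is $1$.  If the vectors exposed so far are
linearly independent, their products with the next one are independent
uniform bits.  For a set $S$ of $s$ vertices and a graph $F$ on $S$,
this gives
\begin{gather}
  \Pr\big(G[S]=F\text{ and the vectors of $S$ are linearly independent}\big)
  \leq2^{-\binom s2},\label{eq:dominate}\\
  \big|\Pr(G[S]=F)-2^{-\binom s2}\big|\leq2^{s-2n}.\label{eq:close}
\end{gather}

For $s\leq4\log_2m$, the error in~\eqref{eq:close} is
$o(2^{-\binom s2})$.  Hence, for fixed $0<\zeta<1$, the number $Z$ of
independent sets of size $\lfloor(2-\zeta)\log_2m\rfloor$ has
asymptotically the same first two moments as in $G(m,1/2)$.  There one
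has $\E Z^2\sim(\E Z)^2$, see~\cite{BE}.  So $Z>0$ with high
probability, which proves the lower bound.

For the upper bound put $\ell=\lfloor n/\log_2m\rfloor$, so that
$\ell/L^2\to\infty$.  The probability that some nonempty set of at
most $\ell$ vectors has sum zero is at most
$2m^\ell4^{-n}\leq2^{1-n}$.  We discard this event.

The probabilistic steps in Lemma~\ref{lem:spectral} and in
Propositions~\ref{prop:exposure} and~\ref{prop:large} are union bounds
over events that each depend on a single induced subgraph.
By~\eqref{eq:dominate}, they remain valid for subgraphs with at most
$\ell$ vertices.  Thus Proposition~\ref{prop:large} holds,
Lemma~\ref{lem:flat} holds for $s\leq\ell$, and
Proposition~\ref{prop:small} holds for the entries of $a'$ of rank at
most $\ell$.  The remaining entries, if there are any, form a vector
in $\F_\ell$.  The argument of Section~\ref{sec:conclusion} is
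therefore completed by the following lemma.

\begin{lem}
  Suppose that $\ell<m$.  With high probability, $\|H(a)\|=o(B)$
  uniformly for $a\in\F_\ell$.
\end{lem}
\begin{proof}
  The direct sum over all $\sigma\in\{\pm1\}^m$ of the representations
  $P_i\mapsto\sigma_i\hat P_i$ has normalised trace $\tau$, and so is
  faithful.  Hence $\|H(a)\|$ is the largest eigenvalue of
  $\sum_i\sigma_ia_i\hat P_i$ for some $\sigma$.

  We repeat the proof of Proposition~\ref{prop:exposure} with the
  matrices $\pm\hat P_v$, taking $s=\ell$ and
  $k=\lceil\ell^{3/4}\rceil$, and bounding largest eigenvalues instead
  of norms.  There are four changes.
  \begin{itemize}
  \item The average of $P\Pi P$ over all Pauli strings $P$ is
    $(\tr\Pi)\,1$.  We therefore put $\pi_j=\tr\Pi_j$, and condition
    on the strings $\hat P_{v_1},\dots,\hat P_{v_{j-1}}$.
  \item The signs are included in the union bound
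    for~\eqref{eq:few}, at the cost of a factor $2^j$.
  \item Since $2k\leq\ell$, a product of $2k$ of our strings has
    nonzero trace only if each string occurs an even number of times.
    In that case its value is fixed by the commutation relations.  So
    $\tr X_{j-1}^{2k}=g^{2k}\tau(H(b)^{2k})=(g\mu_k(b))^{2k}$ for some
    $0\leq b\leq a$, and~\eqref{eq:pi} remains true.
  \item The dimension is $2^n$ instead of $2^d$.
  \end{itemize}
  We obtain~\eqref{eq:exposure} with $n$ in place of $d$.  Now
  $n/(k\sqrt\ell)\leq CL\ell^{-1/4}=o(\sqrt L)$ and $L/k\to0$.
  Finally $\bar\mu_k(a)=o(B)$, by Lemma~\ref{lem:Cauchy} and by
  Lemma~\ref{lem:flat} applied to $w(k)$.
\end{proof}

\end{document}
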